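\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{procedure}{Procedure}[section]
\def\fdr{\mathrm{FDR}}
\def\fdp{\mathrm{FDP}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\CA{\mathcal{A}}
\def\CF{\mathcal{F}}
\def\CJ{\mathcal{J}}
\def\CL{\mathcal{L}}
\def\CT{\mathcal{T}}
\def\eps{\epsilon}

\title{Critical margins for FDR control with constrained $p$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To test $n$ composite nulls under an unknown prior, Chi proposed maximizing each $p$-value over the null mixtures that are dominated by the empirical distribution up to a margin $\eps$. The constraints are used either sequentially or all at once. We determine how large $\eps$ must be for finite-sample control of the false discovery rate (FDR), allowing arbitrary families of null distributions. For the sequential procedure, with the margin also applied to the total mass, we find the exact worst-case ratio of the FDR to its nominal level $\alpha$. It gives $\fdr\le\alpha$ for every $n$ when $\eps\ge 3/\sqrt n+1/n$, and this order is optimal. For the procedure that uses all the constraints, the corresponding statement is false. Up to logarithmic factors, its worst-case excess FDR is $1/(\eps\sqrt n)$ for margins between $n^{-1/2}$ and $n^{-1/4}$, and its critical margin is $n^{-1/4}$.
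\end{abstract}

\section{Introduction}

A $p$-value for a composite null is usually a maximum over all the null distributions, which can make the Benjamini--Hochberg (BH) procedure \cite{bh} very conservative. Chi \cite{chi} observed that when the null parameters are drawn from a common unknown prior, most priors can be ruled out, because the null part of the data cannot exceed the empirical distribution by more than a small margin $\eps$. Maximizing over the remaining priors, in the spirit of \cite{berger}, gives constrained $p$-values.

Two procedures are studied in \cite{chi}, both for finitely many continuous null distributions. The sequential one uses only the constraints beyond the current threshold. Theorem 3.1 of \cite{chi} bounds its FDR by
\begin{equation}\label{eq:chi}
\alpha+2(1+|\CT|)e^{-2n\eps^2}+E\left[\frac{\one\{R>0\}}{R\vee1}\right],
\end{equation}
where $\CT$ is a grid that indexes the constraints and $R$ is the number of rejections. The global procedure uses all the constraints, so its threshold is not a stopping time. For it, Theorem 3.2 of \cite{chi} gives $\limsup\fdr\le\alpha$, for a fixed model that satisfies a crossing condition.

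For a simple null, constrained maximization amounts to estimating the fraction of true nulls, and finite-sample control is well understood \cite{sts,bky,br}. The closest result is that of Gao and Roquain \cite{gr}. They minimize Storey's estimator over intervals to the right of a data-driven threshold and obtain exact control with a normalizing factor computed by simulation. Their arguments require the estimator to be monotone or to ignore the positions of the rejected $p$-values, and the global procedure has neither property. For composite nulls, the empirical Bayes methods of \cite{seo,liu} have asymptotic guarantees. Barber and Samworth \cite{bs} bound the FDR by $1.93\alpha$ for independent compound $p$-values. They also give an example of constrained maximization, but constrained $p$-values are not independent.

One would like both procedures to have $\fdr\le\alpha$, with no remainder and for any null family, at a margin of the order $n^{-1/2}$ of the sampling error. Section \ref{sec:proc} describes the procedures. Section \ref{sec:seq} proves this statement for the sequential procedure, once the margin is also applied to the total mass, and identifies the smallest valid margin for each $n$. It also removes the last term of \eqref{eq:chi} for the original procedure. Section \ref{sec:glb} disproves the statement for the global procedure. There we give a finite-sample bound that holds for all models and an example that matches it up to logarithmic factors. Section \ref{sec:disc} lists what remains open. The proofs are in the Appendix.

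\subsection{Assumptions and notation}

Each null $H_i$ has a real score $s_i$, and small scores are evidence against it. Under $H_i$, the score has one of the distributions $\phi_\theta$, $\theta\in\Theta$. The set $\Theta$ is arbitrary and no continuity is assumed. Let $\CF$ be the convex cone of measures $\int\phi_\theta\,w(d\theta)$, where $w$ is a finite measure. For a measure $c$ on $\R$, write $c(t)=c((-\infty,t])$.

We use the mixture model of \cite{chi}. The scores and the truth values of the nulls form iid pairs, and
\[
P(H_i\text{ is true},\ s_i\in\cdot\,)=\mu\in\CF,\qquad P(s_i\in\cdot\,)=Q=\mu+aG .
\]
Here $\mu$, the distribution $G$ under false nulls, and the fraction $a\in[0,1]$ of false nulls are unknown. Put $\pi=1-a$ and
\[
N=\sum_{i=1}^n\delta_{s_i},\qquad V=\sum_{H_i\text{ true}}\delta_{s_i},\qquad n_0=V(\R).
\]
The FDP is the number of rejected true nulls divided by $R\vee1$, and $\fdr=E[\fdp]$. Throughout, $\alpha\in(0,1)$ and
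\[
k=n\eps,\qquad C=\eps\sqrt n .
\]
All suprema are assumed measurable.

\section{BH procedures with constrained $p$-values}\label{sec:proc}

A \emph{system} is a nonrandom family $\CJ$ of intervals, including $\R$, together with nonrandom margins $k_I$. It imposes on $c\in\CF$ the constraints
\begin{equation}\label{eq:con}
c(I)\le N(I)+k_I,\qquad I\in\CJ .
\end{equation}
We require $k_I\ge k$ for $I\ne\R$. The system is \emph{capped} if $k_\R=0$ and \emph{uncapped} if $k_\R\ge k$.

Given a nondecreasing function $M$, call $t$ \emph{admissible} if $M(t)\le\alpha N(t)$. The BH procedure applied to the $p$-values $M(s_i)/n$ rejects $H_i$ if and only if some $t\ge s_i$ is admissible.

\begin{procedure}[Sequential]\label{proc:seq}
Let $M(t)$ be the supremum of $c(t)$ over the $c\in\CF$ that satisfy \eqref{eq:con} for those $I$ with $I\subset(t,\infty)$ or $I\supset(-\infty,t]$. Apply the BH procedure.
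\end{procedure}

\begin{procedure}[Global]\label{proc:glb}
Let $M(t)$ be the supremum of $c(t)$ over the $c\in\CF$ that satisfy all of \eqref{eq:con}. Apply the BH procedure.
\end{procedure}

These include the procedures of \cite{chi}, which impose three kinds of constraints:
\begin{enumerate}
\item[1)] the cap;
\item[2)] the intervals $(t_1,t_2]$ with endpoints in a finite set $\CT$, each with margin $k$;
\item[3)] $c(s_{(j)})\le j+k$ at the ordered scores.
\end{enumerate}
When the distributions are continuous, 3) can be rewritten as $c(u)\le N(u)+k+1$ for all $u$. We call the resulting system the \emph{grid system}. With it, Procedure \ref{proc:glb} is Procedure 3.2 of \cite{chi}. Procedure \ref{proc:seq} differs from Procedure 3.1 of \cite{chi} only in omitting $c(s_{(i)})\le i+k$ at $t=s_{(i)}$. That constraint would replace $M(s_{(i)})$ by $M(s_{(i)})\wedge(i+k)$, which does not affect whether $M(s_{(i)})\le\alpha i$. The two therefore reject the same nulls.

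The \emph{uncapped grid system} has $k_\R=k$ instead of $k_\R=0$. By scaling $c$, this change multiplies each $p$-value by at most $1+\eps$.

\section{FDR when the constraints are used sequentially}\label{sec:seq}

Let $S_j$ be the sum of the first $j$ terms of an iid standard exponential sequence, and define
\begin{equation}\label{eq:kappa}
Y_n^*=\max_{0\le i<j\le n}\frac{S_j-S_i}{j-i+k-1},\qquad \kappa_n(k)=E[Y_n^*].
\end{equation}

\begin{theorem}\label{thm:seq}
Let $k>0$.
\begin{enumerate}
\item[1)] For every model and every uncapped system, Procedure \ref{proc:seq} has $\fdr\le\alpha\kappa_n(k)$.
\item[2)] Suppose the only null distribution is uniform on $(0,1)$, $a=0$, and $\CJ$ consists of all intervals, each with margin $k$. Then $\fdr/\alpha\to\kappa_n(k)$ as $\alpha\to0$.
\end{enumerate}
\end{theorem}

Thus composite nulls are no worse than a simple null. The proof of 1) only requires the scores of true nulls to be iid from a distribution in $\CF$, given the truth values and the other scores. It uses the leave-one-out argument of \cite{bky,br,gr}.

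The function $\kappa_n$ is continuous and decreases strictly from $\infty$ to $0$, so $\kappa_n(k)=1$ has a unique root $k_n$. By Theorem \ref{thm:seq}, $\fdr\le\alpha$ holds for all levels, models and uncapped systems if and only if $k\ge k_n$.

\begin{prop}\label{prop:root}
For all $n$, $k_n\le3\sqrt n+1$. Moreover, $k_n/\sqrt n\to C_*\in[1/\sqrt2,3]$, where $C_*$ is the unique positive root of
\begin{equation}\label{eq:Phi}
\Phi(x)=E\left[\sup_{0\le s<t\le1}\frac{B(t)-B(s)-x}{t-s}\right]
\end{equation}
and $B$ is a standard Brownian motion.
\end{prop}

With the cap, a remainder is unavoidable, but it is smaller than the one in \eqref{eq:chi}.

\begin{theorem}\label{thm:cap}
Consider Procedure \ref{proc:seq} with a capped system.
\begin{enumerate}
\item[1)] If $l=k-1>0$, then $\fdr\le\alpha\,(1+1/l+\sqrt n/l^2+2n/l^3)$.
\item[2)] For the grid system, if $Q$ is continuous and $e^{-2n\eps^2}\le1/2$, then
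\[
\fdr\le\alpha+(1+|\CT|)e^{-2n\eps^2}.
\]
\item[3)] If the cap is added in part 2) of Theorem \ref{thm:seq} and $\eps<1$, then $\fdr>\alpha$ for all small $\alpha$.
\end{enumerate}
\end{theorem}

\section{FDR when all the constraints are used}\label{sec:glb}

\subsection{A finite-sample bound}

Put $\alpha'=\alpha$ for a capped system and $\alpha'=\alpha/(1+\eps/2)$ for an uncapped one.

\begin{theorem}\label{thm:upper}
There is a constant $K$, depending only on $\alpha$, such that for every model and every system with $2/\sqrt n\le\eps\le1$, Procedure \ref{proc:glb} has
\[
\fdr\le\alpha'+\frac{K\log C}{C}.
\]
\end{theorem}

In particular, $n\eps^2\to\infty$ gives asymptotic control uniformly over all models. No crossing condition is needed, and the grid is arbitrary.

The proof treats low and high thresholds separately. At low thresholds the procedure has a monotonicity property that suffices for a leave-one-out argument. At high thresholds the FDP concentrates. The two ranges interact when a single score decides whether any high threshold is admissible, and the main step is to bound the effect of that event.

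\subsection{The bound is nearly attained}

\begin{theorem}\label{thm:lower}
There are constants $\delta,C_0>0$, depending only on $\alpha$, with the following property. Suppose
\begin{equation}\label{eq:range}
C_0\,n^{-1/2}\le\eps\le\delta\,n^{-1/4}(\log n)^{-5/8}.
\end{equation}
For any finite $\CT$ with at least two points, there is a model with three continuous null distributions and continuous $G$ in which Procedure \ref{proc:glb}, with the capped or the uncapped grid system, has
\[
\fdr\ge\alpha+\frac{\delta}{C(\log C)^{3/4}} .
\]
\end{theorem}

The model depends on $n$, so there is no conflict with the pointwise result in \cite{chi}. Since $\alpha-\alpha'\ge\alpha\eps/3$ for uncapped systems with $\eps\le1$, the two theorems give the following.

\begin{corollary}
Consider Procedure \ref{proc:glb} with the uncapped grid system, $|\CT|\ge2$ and $n\ge2$. There is $K'=K'(\alpha)$ such that $\fdr\le\alpha$ in every model when
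\[
K'n^{-1/4}(\log n)^{1/2}\le\eps\le1 .
\]
In the range \eqref{eq:range}, $\fdr>\alpha$ in some model.
\end{corollary}

If $C\ge C_0$ stays fixed, the worst-case excess FDR does not vanish as $n\to\infty$. The simulations in \cite{chi} use $\eps=\sqrt{\log n/n}$. At that margin the worst-case excess of the global procedure is $(\log n)^{-1/2+o(1)}$, whereas the excess of the sequential procedure is at most $(1+|\CT|)/n^2$ for continuous $Q$.

\section{Discussion}\label{sec:disc}

The two procedures performed almost identically in the simulations of \cite{chi}, but their critical margins differ: $C_*n^{-1/2}$ against $n^{-1/4+o(1)}$. This favors the sequential procedure when a guarantee is wanted.

Several questions remain. The bounds in Theorems \ref{thm:upper} and \ref{thm:lower} differ by a factor $(\log C)^{7/4}$, and we have not tried to make $K$ small. The example for Theorem \ref{thm:lower} exploits the absence of constraints on bounded intervals inside a grid cell. If $\CJ$ contains all intervals, Theorem \ref{thm:upper} still applies, but we do not know whether it is nearly sharp. Finally, all the proofs use the prior, and nothing is claimed for arbitrary fixed null parameters as in \cite{bs}.

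\section*{Appendix}
\setcounter{section}{0}
\renewcommand{\thesection}{A.\arabic{section}}

We use the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality in the form of \cite{massart}. For the empirical distribution function $F_n$ of $n$ iid draws from $F$,
\[
P(\sup|F-F_n|>x)\le2e^{-2nx^2},
\]
and $P(\sup(F-F_n)>x)\le e^{-2nx^2}$ whenever the right side is at most $1/2$. We write $N'=N-\delta_{s_1}$.

\section{Proofs for Section \ref{sec:seq}}

\begin{proof}[Proof of Theorem \ref{thm:seq}]
1) Condition on the truth values and on the scores of the false nulls. We may assume that $H_1$ is true. Let $\phi\in\CF$ be the common distribution of the $n_0$ null scores.

For $t\ge s_1$, the constraints used at $t$ do not depend on the position of $s_1$. Let $M'(t)$ be the value of $M(t)$ when $s_1$ is placed anywhere in $(-\infty,t]$. Put
\[
\CA=\{t:M'(t)\le\alpha(N'(t)+1)\},\qquad D=\bigcup_{t\in\CA}(-\infty,t],\qquad R'=1\vee\max_{t\in\CA}(N'(t)+1).
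\]
These do not depend on $s_1$. The null $H_1$ is rejected if and only if $s_1\in D$, and then $R=R'$. By symmetry,
\begin{equation}\label{eq:loo}
\fdr=E\left[\frac{n_0\phi(D)}{R'}\right]\le E\left[\sup_{t\in\CA}\frac{n_0\phi(t)}{N'(t)+1}\right],
\end{equation}
where an empty supremum is $0$. Let
\[
Y=\sup_I\frac{n_0\phi(I)}{(V-\delta_{s_1})(I)+k},
\]
the supremum being over all intervals. The measure $n_0\phi/Y$ satisfies every constraint, so $n_0\phi(t)\le YM'(t)$. Hence $\fdr\le\alpha E[Y]$.

Represent the other $n_0-1$ null scores as quantile transforms of uniform variables. Let $U_1<\dots<U_{n_0-1}$ be their order statistics, with $U_0=0$ and $U_{n_0}=1$. The preimage of an interval $I$ is an interval of length $\phi(I)$, so
\[
Y\le Y_{n_0}:=\max_{0\le i<j\le n_0}\frac{n_0(U_j-U_i)}{j-i+k-1}.
\]
We may take $U_j=S_j/S_{n_0}$, and these ratios are independent of $S_{n_0}$. Then
\begin{equation}\label{eq:exp}
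Y_{n_0}=E[Y^*_{n_0}\mid U_1,\dots,U_{n_0}],\qquad Y^*_{n_0}\le Y_n^*.
\end{equation}
This proves 1).

2) Here $n_0=n$ and $Y=Y_n$. Let $Y(t)$ be the supremum defining $Y$, restricted to $I\subset(t,1)$. Then $Y(t)\uparrow Y$ as $t\downarrow0$, and
\[
nt/Y\le M'(t)\le nt/Y(t),\qquad 0<t<1 .
\]
Fix the data and $\eta\in(0,1)$. For small $\alpha$, the first inequality shows that $\CA\subset(-\infty,U_1)$, so $R'=1$. The second shows that $(1-\eta)\alpha Y/n\in\CA$. Therefore $\liminf_{\alpha\to0}n\phi(D)/(\alpha R')\ge Y$. Now apply Fatou's lemma to the equality in \eqref{eq:loo}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:root}]
Let $l=k-1>0$. We use two standard supermartingales for reflected random walks. For $y\ge0$, put
\[
X_j=S_j-(1+y)j,\qquad \rho_j=-\min_{0\le i\le j}X_i,\qquad D_j=X_j+\rho_j .
\]
Then $D_j=(D_{j-1}+X_j-X_{j-1})^+$, and $Y_n^*>1+y$ if and only if $\max_{j\le n}D_j>(1+y)l$.

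First take $y=0$. Then $D_j^2-j$ is a supermartingale. Hence $E[\rho_n]=E[D_n]\le\sqrt n$, and $D^*=\max_{j\le n}D_j$ satisfies $P(D^*\ge x)\le n/x^2$. If $D^*\le l$, then $1-Y_n^*\ge(l-D^*)/(n+l)$. For $l\ge\sqrt n$, this gives
\begin{equation}\label{eq:neg}
E(1-Y_n^*)^+\ge\frac1{n+l}\int_{\sqrt n}^l\Big(1-\frac n{x^2}\Big)dx=\frac{(l-\sqrt n)^2}{l(n+l)} .
\end{equation}

Next take $y>0$ and $\theta=y/(1+y)$. Then $Ee^{\theta X_1}=(1+y)e^{-y}\le1$, and
\[
e^{\theta D_j}\le e^{\theta(D_{j-1}+X_j-X_{j-1})}+\theta(\rho_j-\rho_{j-1}).
\]
So $e^{\theta D_j}-\theta\rho_j$ is a supermartingale. By comparison with the case $y=0$, $E[\rho_n]\le ny+\sqrt n$. Optional stopping yields
\begin{equation}\label{eq:tail}
P(Y_n^*>1+y)\le e^{-ly}(1+y\sqrt n+ny^2).
\end{equation}
Integrating over $y$,
\begin{equation}\label{eq:pos}
E(Y_n^*-1)^+\le1/l+\sqrt n/l^2+2n/l^3 .
\end{equation}

At $l=3\sqrt n$, the right sides of \eqref{eq:neg} and \eqref{eq:pos} are $4/(3\sqrt n+9)$ and $14/(27\sqrt n)$. The first is the larger when $n\ge4$, so $\kappa_n(3\sqrt n+1)\le1$. When $n\le3$, we have $k\ge n$, and $Y_n^*\le S_n/k$ gives the same conclusion.

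Now let $k=x\sqrt n$ with $x>0$ fixed. By Donsker's theorem, $\sqrt n(Y_n^*-1)$ converges in law to the supremum in \eqref{eq:Phi}. Pairs with small $(j-i)/n$ do not contribute, because their numerators are then close to $-x$. The positive parts are uniformly integrable by \eqref{eq:tail}, and the negative parts by $Y_n^*\ge S_n/(n+l)$. Thus $\sqrt n(\kappa_n(x\sqrt n)-1)\to\Phi(x)$.

The function $\Phi$ is finite, convex and strictly decreasing on $(0,\infty)$, and $\Phi(3)\le0$ by the bounds above. Taking $s=0$ and inverting time gives
\[
\Phi(x)\ge E\sup_{v\ge1}(B(v)-xv)=\frac1{2x}-x .
\]
So $\Phi$ has a unique root $C_*\in[1/\sqrt2,3]$. Since $\kappa_n$ is monotone, $k_n/\sqrt n\to C_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
1) In the proof of Theorem \ref{thm:seq}, the measure $n_0\phi/(Y\vee1)$ also satisfies the cap. By \eqref{eq:exp} and Jensen's inequality, $\fdr\le\alpha E[Y_n^*\vee1]$. Apply \eqref{eq:pos}.

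2) Let $\Gamma$ be the event that $n\mu$ satisfies all the constraints. As in \cite{chi}, apply the one-sided DKW inequality once for the half-lines, and once for each left endpoint in $\CT$ after a cyclic shift of the uniform variables $Q(s_i)$. This gives $P(\Gamma^c)\le(1+|\CT|)e^{-2n\eps^2}$.

Define $\CA$ and $R'$ as before, now without conditioning. Let $D^\circ$ be the union of $(-\infty,t]$ over the $t\in\CA$ with $n\mu(t)\le M'(t)$. On $\Gamma$, rejection of $H_1$ implies $s_1\in D^\circ$. Hence $E[\fdp;\Gamma]\le E[n\mu(D^\circ)/R']\le\alpha$.

3) The proof of part 2) of Theorem \ref{thm:seq} applies with $Y\vee1$ and $Y(t)\vee1$ in place of $Y$ and $Y(t)$. It gives $\liminf_{\alpha\to0}\fdr/\alpha\ge E[Y_n\vee1]$. This exceeds $1$ when $k<n$, because a single spacing can be arbitrarily close to $1$.
\end{proof}

\section{Proofs for Section \ref{sec:glb}}

In this section $K$ denotes a constant that depends only on $\alpha$ and may change from line to line. Let
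\[
d=\sup_I\big(|N(I)-nQ(I)|+|V(I)-n\mu(I)|\big),
\]
the supremum being over all intervals. For a half-line $J=(-\infty,x)$ or $(-\infty,x]$, or for $J=\R$, the DKW inequality applied conditionally on $V(J)$ gives
\begin{equation}\label{eq:max}
E\sup_{t\in J}(V(t)-n\mu(t))^2\le Kn\mu(J).
\end{equation}
The same holds for $N$ and $Q$. In particular, $E[d^2]\le Kn$.

We first prepare the proof of Theorem \ref{thm:upper}. Note that $C^2\le k\le n$. Put
\[
u=\inf\{t:nQ(t)\ge k/2\},\qquad
\zeta=\sup_{t\ge u}\frac{|N(t)-nQ(t)|+|V(t)-n\mu(t)|}{nQ(t)} .
\]
Applying \eqref{eq:max} to $J=\{t:nQ(t)<2^jk\}$ and summing over $j\ge0$ gives $E[\zeta^2]\le K/k$. Let
\[
\Gamma=\{d\le k/2,\ \zeta\le1/2,\ N((-\infty,u))\le k\}.
\]
Since $nQ((-\infty,u))\le k/2$, Chebyshev's inequality gives $P(\Gamma^c)\le K/C^2$.

On $\Gamma$, the measure $(\alpha/\alpha')n\mu$ satisfies all the constraints. Hence
\begin{equation}\label{eq:adm}
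n\mu(t)\le\alpha'N(t)\quad\text{for every admissible }t,\text{ on }\Gamma .
\end{equation}

Let $A$ be the event that some $t\ge u$ is admissible. Let $A^*$ be the event that this holds for the sample $(x,s_2,\dots,s_n)$ for every $x\in\R$.

\begin{lemma}\label{lem:low}
$E[\fdp;\Gamma\setminus A]\le\alpha'(1-P(A^*))$.
\end{lemma}

\begin{proof}
Call $t$ \emph{light} if $N'(t)+1\le k$ and $n\mu(t)\le\alpha'(N'(t)+1)$. Let $D$ be the set of $x$ such that some light $t\ge x$ is admissible for $N'+\delta_x$. Let $R(x)$ be the number of rejections for $N'+\delta_x$.

If $H_1$ is rejected on $\Gamma\setminus A$, then $s_1\in D$ by \eqref{eq:adm}, and $A^*$ fails. Neither $D$ nor $A^*$ depends on $s_1$, so
\begin{equation}\label{eq:lowloo}
E[\fdp;\Gamma\setminus A]\le E\left[(1-\one_{A^*})\int_D\frac{n\mu(dx)}{R(x)}\right].
\end{equation}

Suppose a light $t\ge x$ is admissible for $N'+\delta_x$, and let $x'<x$. We claim that $t$ is admissible for $N'+\delta_{x'}$. If not, some $c$ satisfies the constraints for $N'+\delta_{x'}$ and has $c(t)>\alpha(N'(t)+1)$. After scaling $c$ down, we may also assume $c(t)\le k$. Moving the score from $x'$ to $x$ tightens only the constraints with $x'\in I$ and $x\notin I$. Such an $I$ lies in $(-\infty,t]$, so $c(I)\le k\le k_I$. Thus $c$ satisfies the constraints for $N'+\delta_x$, a contradiction.

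It follows that if $x\in D$ and $x'\le x$, then $x'\in D$ and $R(x')\ge n\mu(x)/\alpha'$. Taking the supremum over $x$ gives $R(x')\ge n\mu(D)/\alpha'$ for all $x'\in D$. So the integral in \eqref{eq:lowloo} is at most $\alpha'$.
\end{proof}

For $t\ge u$, define
\[
p(t)=\frac{\mu(t)}{Q(t)},\qquad
T_t=\frac{k\,(\alpha N(t)-M(t))}{nQ(t)},\qquad
w_t=\frac{k+M(t)}{nQ(t)} .
\]
Thus $t$ is admissible if and only if $T_t\ge0$.

For a nonnegative vector $v=(v_I)_{I\in\CJ}$, let
\[
m_t(v)=\sup\{c(t):c\in\CF,\ c(I)\le v_I\text{ for all }I\in\CJ\}.
\]
This function is monotone, positively homogeneous and superadditive. We identify a measure with the vector of its values on $\CJ$. Then $M(t)=m_t(b)$, where $b_I=N(I)+k_I\ge k$ for all $I$, including $I=\R$.

Moving one score multiplies each $b_I$ by a factor in $[1-1/k,1+1/k]$. It therefore changes $M(t)$ by at most $M(t)/k$, and changes $T_t$ by at most $w_t$. Also,
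\begin{equation}\label{eq:w}
T_t\ge-k/2\quad\Longrightarrow\quad\frac{M(t)}{nQ(t)}\le\frac32+\zeta\ \text{ and }\ w_t\le\frac72+\zeta .
\end{equation}

Let $\Delta=\Delta(i,x)$ be the change in $T_t$ when $s_i$ is replaced by $x$. For a function $f(i,x)$, write
\[
\langle f\rangle=\sum_{H_i\text{ true}}\int f(i,x)\,Q(dx).
\]
The next lemma says that resampling true nulls from $Q$ pushes $T_t$ upward.

\begin{lemma}\label{lem:drift}
For every sample and every $t\ge u$,
\begin{align}
\langle\Delta\rangle&\ge\pi T_t+(1-\alpha)kp(t)-3dw_t,\label{eq:drift}\\
\langle\Delta^-\rangle&\le\frac{k\,[\alpha N(t)+(1+d/k)M(t)]}{nQ(t)} .\label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
The function $m_t$ is concave, and it is continuous under uniform convergence of vectors bounded away from $0$. Approximating $Q$ by empirical measures, uniformly over intervals, shows that Jensen's inequality applies to averages over $x\sim Q$. Hence
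\[
\langle m_t(b-\delta_{s_i}+\delta_x)\rangle\le m_t(n_0b-V+n_0Q).
\]
For each interval $I$, we have $|n_0Q(I)-\pi N(I)|\le2d$ and $|V(I)-n\mu(I)|\le d$. So, entrywise,
\[
(n_0b-V+n_0Q)+n\mu\le(n_0+\pi+3d/k)\,b .
\]
Since $n\mu\in\CF$, superadditivity gives
\[
\langle m_t(b-\delta_{s_i}+\delta_x)-M(t)\rangle\le\pi M(t)-n\mu(t)+3dM(t)/k .
\]
The corresponding total change in $N(t)$ is
\[
n_0Q(t)-V(t)\ge\pi N(t)-n\mu(t)-3d .
\]
These two bounds give \eqref{eq:drift}.

For \eqref{eq:down}, note that a replacement decreases $\alpha N(t)-M(t)$ by at most
\[
\alpha\one\{s_i\le t\}+m_t(b+\delta_x)-m_t(b).
\]
Since $nQ\le(1+d/k)b$, the average of $m_t(b+\delta_x)-m_t(b)$ over $x\sim Q$ is at most $(1+d/k)M(t)/n$. Sum over the true nulls.
\end{proof}

Put
\[
\hat p=\sup\{p(t)\wedge\alpha':t\ge u\text{ is admissible}\},\qquad
W=\{T_t\ge4\text{ for some }t\ge u\},
\]
with $\hat p=0$ off $A$.

\begin{lemma}\label{lem:pivot}
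$E[\hat p-\alpha'\one_W;\Gamma]\le K(\log C)/C$.
\end{lemma}

\begin{proof}
We use a resampling identity in the style of Stein's method. For a bounded function $\Psi$ of $N$, let
\[
\CL\Psi=\langle\Psi(N-\delta_{s_i}+\delta_x)-\Psi(N)\rangle .
\]
Given that $H_i$ is true, replacing $s_i$ by a fresh draw from $Q$ produces an iid sample from $Q$. Therefore
\begin{equation}\label{eq:stein}
E[\CL\Psi]=n\pi E[\Psi]-E[n_0\Psi]=-\mathrm{Cov}(n_0,\Psi)\le\sqrt n\,\sup|\Psi| .
\end{equation}

\emph{Choice of $\Psi$.} Fix $\ell=\ell(\alpha)$ so large that $5(e^{8/\ell}-1)\le\alpha(1-\alpha)/8$. This is at most $\alpha'(1-\alpha)/4$. Define
\[
\psi(x)=\begin{cases}x,&x\le8,\\ 8+\ell\,(1-e^{-(x-8)/\ell}),&x>8.\end{cases}
\]
Put $L=8+\ell=\sup\psi$ and $\Lambda=L\log C$. We may assume $\Lambda\le k/2$, since otherwise $C$ is bounded in terms of $\alpha$ and the lemma is trivial. Let
\[
\Psi_t=\psi(T_t)+L\log p(t),\qquad \Psi=(-\Lambda)\vee\sup_{t\ge u}\Psi_t,
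\]
where $\log0=-\infty$. Then $-\Lambda\le\Psi\le L$. We shall show that
\begin{align}
\CL\Psi&\ge\tfrac14(1-\alpha)k\,(\hat p-\alpha'\one_W-1/C)-\Lambda-12d-1&&\text{on }\Gamma,\label{eq:on}\\
\CL\Psi&\ge-Kk\,(1+\zeta^2+d^2/k^2)&&\text{everywhere}.\label{eq:off}
\end{align}

Every admissible $t'\ge u$ satisfies
\begin{equation}\label{eq:plog}
L\log p(t')\le\Psi .
\end{equation}
If $\Psi=-\Lambda$, then $\CL\Psi\ge0$ and $\hat p\le1/C$, so both inequalities hold.

Otherwise choose $t\ge u$ with $\Psi_t>-\Lambda$ and $\Psi_t\ge\Psi-1/n$. Then $T_t\ge\Psi_t>-\Lambda\ge-k/2$, so \eqref{eq:w} applies. Moreover,
\begin{equation}\label{eq:gen}
\CL\Psi\ge\langle\psi(T_t+\Delta)-\psi(T_t)\rangle-1 .
\end{equation}
Since $\psi$ is increasing and $1$-Lipschitz, \eqref{eq:off} follows from \eqref{eq:down} and \eqref{eq:w}.

\emph{The bound on $\Gamma$.} By \eqref{eq:plog} and $\Psi\le L+L\log p(t)+1$, we have $\hat p\le e^{1+1/L}p(t)\le4p(t)$. On $\Gamma$, Lemma \ref{lem:drift} and \eqref{eq:w} then give
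\[
|\Delta|\le4,\qquad \langle\Delta^-\rangle\le5k,\qquad
\langle\Delta\rangle\ge\tfrac14(1-\alpha)k\hat p-\Lambda-12d .
\]
If $T_t\le4$, the increment of $\psi$ in \eqref{eq:gen} equals $\Delta$, and \eqref{eq:on} follows.

If $T_t>4$, then $W$ occurs. Put $\beta=e^{-4/\ell}\psi'(T_t)\in(0,1]$. On $[T_t-4,T_t+4]$, the derivative $\psi'$ lies between $\beta$ and $\beta e^{8/\ell}$. Hence
\begin{align*}
\langle\psi(T_t+\Delta)-\psi(T_t)\rangle
&\ge\beta\,\big[\langle\Delta\rangle-(e^{8/\ell}-1)\langle\Delta^-\rangle\big]\\
&\ge\beta\,\big[\tfrac14(1-\alpha)k(\hat p-\alpha')-\Lambda-12d\big].
\end{align*}
The last bracket is negative because $\hat p\le\alpha'$. So $\beta$ may be replaced by $1$, and \eqref{eq:on} holds again.

\emph{Conclusion.} By \eqref{eq:off} and the moment bounds, $E[\CL\Psi;\Gamma^c]\ge-Kk/C^2$. Combining this with \eqref{eq:stein} and \eqref{eq:on} gives
\[
\tfrac14(1-\alpha)k\,E[\hat p-\alpha'\one_W;\Gamma]\le K\sqrt n\log C+Kk/C .
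\]
Divide by $k=C\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
On $\Gamma\cap A$, there is an admissible $t\ge u$ with $\fdp=V(t)/N(t)$. By the definition of $\zeta$ and by \eqref{eq:adm},
\[
\fdp\le\frac{n\mu(t)}{N(t)}+2\zeta\le\hat p+4\zeta .
\]
On $\Gamma\cap W$, some $t\ge u$ has $T_t\ge4\ge w_t$, and this $t$ stays admissible wherever $s_1$ is moved. Thus $\Gamma\cap W\subset A^*$. By Lemma \ref{lem:low},
\begin{align*}
\fdr&\le P(\Gamma^c)+\alpha'\big(1-P(\Gamma\cap W)\big)+E[\hat p;\Gamma]+4E[\zeta]\\
&\le\alpha'+E[\hat p-\alpha'\one_W;\Gamma]+K/C .
\end{align*}
Apply Lemma \ref{lem:pivot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
In the model below, a few true nulls lie far to the left. When there are many of them, they tend to be rejected. When there are few, a constraint tightens and a large rejection set, with FDP near $\alpha$, becomes more likely.

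We write $o(1)$ for a quantity that can be made arbitrarily small by taking $C_0$ large and $\delta$ small. The constants in $\asymp$ depend only on $\alpha$.

\emph{The model.} Let $L=\lceil K_1\log C\rceil$, where $K_1=K_1(\alpha)$ is chosen below. Put
\begin{gather*}
h=\Big\lfloor\frac{\alpha n}{48\sqrt L}\Big\rfloor,\qquad q=\frac hn,\qquad \gamma=\frac{1+\alpha}2,\\
r=\frac{\alpha n}{h+k}-1,\qquad y=\frac{k+(1-\alpha)h}{L+k+1},\qquad\sigma=\frac y{\alpha+r}.
\end{gather*}
By \eqref{eq:range}, the quantities $q$, $k/h$, $L/k$, $L/\sqrt h$ and $1/y$ are $o(1)$, and $rq=\alpha+o(1)$. Also $\sigma\asymp q^2/\eps$, so
\begin{equation}\label{eq:sigma}
\sigma\ge1,\qquad\frac\sigma{\sqrt h}\asymp\frac{q^{3/2}}C\asymp\frac1{C(\log C)^{3/4}},\qquad\frac{\sigma L}{\sqrt h}=o(1).
\end{equation}

Let $t_1<t_2$ be the two smallest points of $\CT$. Take disjoint bounded intervals $I_1<\dots<I_8$, with the first five to the left of $t_1$ and the last three in $(t_1,t_2)$. Let $\lambda_j$ be the uniform distribution on $I_j$. Define
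\begin{align*}
\mu&=(L/n)\lambda_1+(rq-L/n)\lambda_3+q\lambda_7,\\
\nu_1&=r\lambda_4+\lambda_6,\\
\nu_2&=y^{-1}\lambda_2+(r+1-y^{-1})\lambda_4+\lambda_8,\\
Q&=\mu+(\gamma-rq)\lambda_3+(1-\gamma-q)\lambda_5 .
\end{align*}
The three null distributions are the normalizations of $\mu$, $\nu_1$ and $\nu_2$, and the prior is concentrated on the first. Thus $\pi=(r+1)q=\alpha h/(h+k)$. All scores lie in $I_1\cup I_3\cup I_5\cup I_7$.

Put $J=N(I_1)$ and $Z=N(I_7)$, which have means $L$ and $h$. For this proof let $\Gamma=\{d\le\alpha(1-\alpha)k/4\}$, so that $P(\Gamma^c)\le K/C^2$.

\emph{The $p$-values on $\Gamma$.} Write $c=c_0\mu/q+c_1\nu_1+c_2\nu_2$ with $c_j\ge0$. The constraints on $(t_1,t_2]$ and on the half-line ending with $I_2$ imply
\begin{equation}\label{eq:two}
c_0+c_1+c_2\le Z+k,\qquad c_2\le y(J+k+1).
\end{equation}

Conversely, on $\Gamma$, if $c_0=0$ and \eqref{eq:two} holds, then $c$ satisfies all the constraints. Indeed, the first inequality handles the grid intervals, and the second handles the half-lines that end before $I_4$. Every other half-line, and $\R$, contains at least $\gamma n-k$ scores, while
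\[
c(\R)\le(r+2)(Z+k)=(\alpha+o(1))n .
\]

On $\Gamma$ we also have
\[
y(J+k+1)\le(1+\alpha/4)(k+(1-\alpha)h)\le h\le Z+k .
\]
Therefore
\[
M(x)=\begin{cases}r(Z+k)+y(J+k+1),&x\in I_5,\\ (r+1)(Z+k),&x\in I_7.\end{cases}
\]
It follows that some score in $I_7$ is admissible if and only if $Z\le h$, and then all the nulls are rejected. Some score in $I_5$ is admissible if and only if $M(x)\le\alpha(n-Z)$ on $I_5$. By the definitions of $r$ and $y$, this is equivalent to $Z\le h+\sigma(L-J)$.

No $x\in I_3$ is admissible. To see this, note that $M(x)\ge k$ by taking $c=yk\nu_2$, and $M(x)\ge n\mu(x)$ because $n\mu$ satisfies the constraints. Since $\mu(x)\ge(rq/\gamma)Q(x)$,
\[
\alpha N(x)\le(\gamma+o(1))\,n\mu(x)+(1-\alpha)k/4<M(x).
\]

Finally, for $x\in I_1$, \eqref{eq:two} gives $M(x)\le(1+2k/h)\,n\mu(x)$.

\emph{The FDR.} Put
\[
A_1=\{Z\le h\},\qquad A_2=\{h<Z\le h+\sigma(L-J)\},\qquad A=A_1\cup A_2 .
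\]
On $\Gamma\cap A_1$ the FDP is $n_0/n$, and on $\Gamma\cap A_2$ it is $(n_0-Z)/(n-Z)$. So on $\Gamma\cap A$,
\[
\fdp\ge\pi-q\one_{A_2}-d/n .
\]

On $\Gamma\setminus A$, only scores in $I_1$ can be rejected, and they all belong to true nulls. Hence $\fdp=1$ if some score $x\in I_1$ satisfies $n\mu(x)\le\alpha_1N(x)$, where $\alpha_1=\alpha/(1+2k/h)$.

Given $(J,Z)$, the values $n\mu(s_i)/L$ for $s_i\in I_1$ are iid uniform on $(0,1)$. Simes' identity \cite{simes} states that for $j$ iid uniform variables and $x\in[0,1]$, the probability that $U_{(i)}\le ix/j$ for some $i$ equals $x$. So the event just described has conditional probability $1\wedge(\alpha_1J/L)$.

Since $\pi$ and $\alpha_1$ are at least $\alpha-2\eps/q$, and $E[J]=L$, we obtain
\begin{equation}\label{eq:fdrlow}
\fdr\ge\alpha+\alpha E[(1-J/L)\one_A]-qP(A_2)-K\Big(\frac\eps q+\frac1{\sqrt n}+\frac1{C^2}\Big)-E(\alpha J/L-1)^+ .
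\end{equation}
By the Chernoff bound, the last expectation is exponentially small in $L$. Choose $K_1$ so that it is at most $K/C^2$. Also, $E[J\mid Z]=L(n-Z)/(n-h)$, so $|E[(1-J/L)\one_{A_1}]|\le K/\sqrt n$.

It remains to evaluate the contribution of $A_2$, on which $J<L$. Given $J=j<L$, the count $Z$ is binomial with mean $h+O(L)$ and variance $(1+o(1))h$. By \eqref{eq:sigma} and the local limit theorem, each integer in $(h,h+\sigma L]$ has conditional probability between $1/(4\sqrt h)$ and $1/\sqrt h$. Since $\sigma\ge1$,
\[
\frac{\sigma(L-J)^+}{8\sqrt h}\le P(A_2\mid J)\le\frac{\sigma(L-J)^+}{\sqrt h}.
\]
We have $E(L-J)^+\le\sqrt L$. By the central limit theorem, $E[((L-J)^+)^2]\ge L/3$ when $C_0$ is large. Hence
\[
\alpha E[(1-J/L)\one_{A_2}]-qP(A_2)\ge\frac\sigma{\sqrt h}\Big(\frac\alpha{24}-q\sqrt L\Big)\ge\frac{\alpha\sigma}{48\sqrt h}.
\]

By \eqref{eq:range}, $\eps C=\eps^2\sqrt n\le\delta^2(\log n)^{-5/4}=o(1)\,q^{5/2}$. So the error terms $\eps/q$, $n^{-1/2}$ and $C^{-2}$ are all $o(1)\,q^{3/2}/C$. The theorem now follows from \eqref{eq:sigma} and \eqref{eq:fdrlow}, after decreasing $\delta$ if necessary.
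\end{proof}

\end{document}
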